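\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Oreg}{\mathcal O_{\mathrm{reg}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Flat planes and collapse of nonnegatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

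\begin{document}
\begin{abstract}
We find an obstruction to collapse with nonnegative sectional curvature that applies to simply connected limits and disappears if any negative curvature is allowed. It yields a nonnegatively curved orbifold that is a limit of almost nonnegatively curved $7$-spheres, but not of nonnegatively curved $7$-manifolds. Nor is it a limit, in any dimension, of nonnegatively curved manifolds with bounded curvature or with finite second homotopy group.
\end{abstract}
\maketitle

\section{Introduction}

Lower bounds on sectional curvature pass to Gromov-Hausdorff limits, but little is known about which spaces satisfying such a bound are limits of manifolds with the \emph{same} bound. Bettiol, Derdzinski, and Piccione \cite{BDP} proved that flat manifolds approximate all closed flat orbifolds, and asked whether manifolds with $\sec\geq0$ approximate all orbifolds with $\sec\geq0$.

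If an arbitrarily small loss in the bound is allowed, the answer is affirmative: one shrinks the fibers of the frame bundle, cf.~\cite{FY,GQ}. An obstruction must therefore distinguish $\sec\geq0$ from $\sec\geq-\varepsilon$. The classical way to do this is the Splitting Theorem, which for closed manifolds requires an infinite fundamental group. Our first result shows that the distinction persists without one:

\begin{mainthm}\label{thm:A}
There is a closed $6$-dimensional Riemannian orbifold $\Orb$, with $\sec\geq0$ and trivial orbifold fundamental group, which is the Gromov-Hausdorff limit of metrics on $S^7$ with $-\frac1i\leq\sec\leq\Lambda$, but is not the limit of any sequence of closed $n$-manifolds $M_i$ with $\sec\geq0$ satisfying at least one of the following:
\begin{enumerate}[\rm (i)]
\item $n\leq7$;
\item the sectional curvatures of the $M_i$ have a common upper bound;
\item the groups $\pi_2(M_i)$ are finite.
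\end{enumerate}
\end{mainthm}

The dimension $n$ is arbitrary in (ii) and (iii), and no upper curvature bound is assumed in (i) and (iii). The approximations of flat orbifolds in \cite{BDP} satisfy (ii), so that result does not extend to $\sec\geq0$ with bounded curvature. We stress that Theorem~\ref{thm:A} does not settle the question in \cite{BDP} completely. It leaves open sequences with $n\geq8$, unbounded curvature, and infinite $\pi_2$, such as collapse along a semisimple group.

The obstruction comes from flat planes in the limit. We write $\Oreg$ for the regular part of an orbifold $\Orb$, and call a point of $\Oreg$ \emph{asymmetric} if all germs of Killing fields at that point vanish. If $M_i\to\Orb$, the Gromov-Hausdorff approximations $F_i\colon M_i\to\Orb$ can be taken continuous.

\begin{mainthm}\label{thm:B}
Let $M_i$ be closed $n$-manifolds with $\sec\geq0$ converging to a closed Riemannian orbifold $\Orb$, whose singular set has codimension $\geq2$. Assume that $\Oreg$ is simply connected and has an asymmetric point. Let $e\in H^2(\Orb;\R)$ be such that $F_i^*e$ vanishes on $\pi_2(M_i)$ for all $i$. Then, on each open set $U\Subset\Oreg$, the class $e$ is represented by a closed $2$-form $\Omega\in L^2_{\rm loc}$ such that
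\begin{equation}\label{eq:flat}
(\nabla_X\Omega)(X,Y)=0,
\end{equation}
as a distribution, for all smooth local vector fields $X,Y$ that span a flat plane at each point.
\end{mainthm}

This is of interest even for smooth limits. Berger spheres collapse with $\sec>0$ to the Fubini-Study metric, but nearby metrics may behave differently:

\begin{maincor}\label{cor:C}
There are metrics with $\sec\geq0$ on $\C P^3$, arbitrarily $C^1$-close to the Fubini-Study metric, that are not the limit of closed $n$-manifolds with $\sec\geq0$ and finite $\pi_2$, for any $n$.
\end{maincor}

Earlier restrictions on limits are due to Petersen, Wilhelm, and Zhu \cite{PWZ} for positive lower bounds, to Guijarro and Kapovitch \cite{GK} for asymptotic cones, and to Kapovitch \cite{Ka} for the codimension of collapse. The closest antecedents of Theorem~\ref{thm:B} are the inequalities of Strake and Walschap \cite{SW}, Chaves, Derdzinski, and Rigas \cite{CDR}, and Tapp \cite{Ta}. They bound the derivative of the curvature form of a bundle by the sectional curvature of the base, and imply \eqref{eq:flat} for that form. All of them concern Riemannian submersions.

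In Theorem~\ref{thm:B} there is neither a submersion nor any symmetry. Moreover, if a circle fiber has length $\varepsilon$, the relevant curvature terms have size $\varepsilon$ and $\varepsilon^2$, and may be far smaller than the distance from $M_i$ to $\Orb$. We recover them from a coclosed primitive of $F_i^*e$, which the Bochner formula controls at the correct scale. In place of the curvature tensor, we use the Hessian of the squared distance on $M_i\times M_i$.

Section~\ref{sec:limits} sets up the analysis on the sequence, and Theorem~\ref{thm:B} is proved in Section~\ref{sec:flat}. In Section~\ref{sec:examples}, we construct metrics for which \eqref{eq:flat} forces $e=0$. Theorem~\ref{thm:A} and Corollary~\ref{cor:C} are deduced in Section~\ref{sec:proofA}.

\section{Eigenfunctions and vector fields on collapsing manifolds}\label{sec:limits}

In this section and the next, $M_i\to\Orb$ is as in Theorem~\ref{thm:B}, and $m=\dim\Orb$. We pass to subsequences without comment. Multiplying by small tori and enlarging $U$, we assume that $n\geq3$ and that $U$ contains an asymmetric point $x_0$.

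\subsection{The limit measure}
The normalized volume measures $\mu_i$ converge to a measure $\mu$ of full support on $\Orb$. Unless indicated otherwise, integrals refer to these measures or their squares.

\begin{lemma}
On $\Oreg$, we have $\mu=\rho\,\mathrm{vol}$, with $\rho$ positive and locally Lipschitz.
\end{lemma}

\begin{proof}
The limit satisfies the Brunn-Minkowski inequality of dimension $n$, see \cite{St}. So, in a small convex ball, the geodesic contraction of ratio $t$ towards a point multiplies measures by at least $t^n$; it is also $1$-Lipschitz. Given $y,z$ at a small distance $s$, contract $z$ to $y$ towards a point at a fixed distance $R$ from $z$. This gives $\mu(B_r(y))\geq(1-s/R)^n\mu(B_r(z))$ for all small $r$. Hence the functions $r^{-m}\mu(B_r(\cdot))$ have locally uniformly Lipschitz logarithms. As $r\to0$, they converge weakly to a multiple of $\mu$.
\end{proof}

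\subsection{Eigenfunctions}
We use weak and strong $L^p$-convergence along the sequence as in \cite{AH}, and the following facts, which also hold for $M_i\times M_i\to\Orb\times\Orb$.
\begin{enumerate}[(a)]
\item The Laplace eigenvalues converge, $\lambda_i^a\to\lambda^a$. Orthonormal eigenbases $u_i^a$ converge uniformly to an eigenbasis $u^a$ of $(\Orb,\mu)$, with $|\nabla u_i^a|\leq C_a$; see \cite{CC3}.
\item A sequence $v_i$ bounded in $H^1$ subconverges strongly in $L^2$ to some $v\in H^1$. If $w_i\to w$ are uniformly Lipschitz and $\int|\nabla w_i|^2\to\int|\nabla w|^2$, then $\la\nabla v_i,\nabla w_i\ra\to\la\nabla v,\nabla w\ra$ weakly in $L^2$. The convergence is strong if $v_i$ satisfies the same hypotheses as $w_i$; see \cite[\S5, \S7]{AH}.
\end{enumerate}
In particular, $G_i^{ab}=\la\nabla u_i^a,\nabla u_i^b\ra$ converges strongly to $G^{ab}=\la\nabla u^a,\nabla u^b\ra$. By the Bochner formula, $G_i^{ab}$ is bounded in $H^1$. On $\Oreg$, we have $\dv(\rho\nabla u^a)=-\lambda^a\rho\, u^a$, so $u^a\in W^{2,p}_{\rm loc}$ for all $p<\infty$.

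\begin{lemma}\label{lem:u}
For large $L$, the map $u=(u^1,\dots,u^L)$ is a $C^1$-embedding near $\overline U$, with $u^{-1}(u(x))=\{x\}$ for $x\in\overline U$. Moreover, $e=u^*[\omega]$ for a smooth closed $2$-form $\omega$ defined near $u(\Orb)\subset\R^L$.
\end{lemma}

\begin{proof}
Let $P_t$ be the heat flow of $(\Orb,\mu)$. For continuous $\psi$, we have $P_t\psi\to\psi$ uniformly, and the eigenfunction expansions of $P_t\psi$ and of its Laplacian converge uniformly. If $\psi\in C_c^\infty(\Oreg)$, then $\Delta P_t\psi$ is bounded independently of $t$. By interior $W^{2,p}$-estimates, finite sums of eigenfunctions then approximate $\psi$ in $C^1_{\rm loc}(\Oreg)$ as well.

For the first claim, approximate the coordinates of an embedding of a neighborhood of $\overline U$, and a bump function supported in that neighborhood and equal to $1$ on $\overline U$. For the second, embed $\Orb$ in a Euclidean space as a polyhedron, represent $e$ by a closed form on a regular neighborhood, and approximate the embedding uniformly.
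\end{proof}

Fix such $L$ and $\omega$, and set $u_i=(u_i^1,\dots,u_i^L)$. For large $i$, the uniformly bounded form $u_i^*\omega$ represents $F_i^*e$. Every $\psi\in C^1_c(U)$ equals $\widetilde\psi\circ u$, where $\widetilde\psi\in C^1_c(\R^L)$ is supported as near $u(\operatorname{supp}\psi)$ as we wish, has the same supremum norm, and is nonnegative if $\psi$ is. We call $\psi_i=\widetilde\psi\circ u_i$ a \emph{lift} of $\psi$. Continuous functions, and functions on $U\times U$, are lifted in the same way.

\subsection{Divergence-free fields}
We identify vector fields with $1$-forms. The next estimate does not involve the size of the fields, which will typically be unbounded.

\begin{proposition}\label{prop:korn}
Let $\theta_i$ be divergence-free fields on $M_i$, with $\sigma_i=\sym\nabla\theta_i$ bounded in $L^2$. Then the functions $\xi_i^a=\theta_i(u_i^a)$, $a\leq L$, are bounded in $H^1$. There is a vector field $\xi\in H^1_{\rm loc}(U)$, with $\dv(\rho\,\xi)=0$, such that over $U$
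\[
\xi_i^a\to\xi(u^a)\ \text{ strongly},\qquad \sigma_i(\nabla u_i^a,\nabla u_i^b)\to(\sym\nabla\xi)(\nabla u^a,\nabla u^b)\ \text{ weakly in }L^2.
\]
In particular, for large $i$, all Killing fields of $M_i$ annihilate $u_i$.
\end{proposition}

\begin{proof}
For any functions $v,w$,
\begin{equation}\label{eq:sigma}
2\sigma_i(\nabla v,\nabla w)=\la\nabla\theta_i(v),\nabla w\ra+\la\nabla\theta_i(w),\nabla v\ra-\theta_i\la\nabla v,\nabla w\ra.
\end{equation}
Taking $v=u_i^a$ and integrating,
\begin{equation}\label{eq:comm}
\int\la\nabla\xi_i^a,\nabla w\ra-\lambda_i^a\int\xi_i^a\,w=2\int\sigma_i(\nabla u_i^a,\nabla w).
\end{equation}

Suppose first that the $\xi_i^a$ are bounded in $L^2$. By \eqref{eq:comm} with $w=\xi_i^a$, they are bounded in $H^1$, and so converge strongly to functions $\xi^a\in H^1$. Since $\theta_i$ is divergence-free,
\[
\int\sum_a\xi^a\,(\partial_a\widetilde\psi)\circ u=0\qquad\text{for all }\widetilde\psi\in C^1(\R^L).
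\]
Take for $\widetilde\psi$ a local defining function of $u(U)$ times an arbitrary cutoff. This shows that $(\xi^a)$ is tangent to $u(U)$, so $\xi^a=\xi(u^a)$ on $U$, for a field $\xi\in H^1_{\rm loc}$. The same identity now gives $\dv(\rho\,\xi)=0$. For a lifted test function,
\[
\int\psi_i\,\theta_i(G_i^{ab})=-\int G_i^{ab}\,\theta_i(\psi_i)\longrightarrow-\int G^{ab}\,\xi(\psi)=\int\psi\,\xi(G^{ab}).
\]
Together with \eqref{eq:sigma} and (b), this identifies the weak limit of $\sigma_i$.

If the $\xi_i^a$ are unbounded in $L^2$, rescale $\theta_i$ so that $\sum_a\|\xi_i^a\|_2^2=1$ and $\sigma_i\to0$. The limit $\xi$ is then a Killing field, so all $\xi^a$ vanish near $x_0$. Testing \eqref{eq:comm} against all eigenfunctions shows that $\xi^a$ lies in the $\lambda^a$-eigenspace. Since $\nabla\log\rho$ is locally bounded, unique continuation gives $\xi^a=0$ on $\Oreg$, and by continuity on $\Orb$. This contradicts the normalization.

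The last claim follows by applying the first to large multiples of Killing fields.
\end{proof}

\section{Flat planes in collapsed limits}\label{sec:flat}

In this section, we prove Theorem~\ref{thm:B}.

\subsection{Coclosed primitives}
By the Splitting Theorem \cite{CG}, the universal cover of $M_i$ is $\R^k\times N_i$, with $N_i$ compact and simply connected, and $\pi_1(M_i)$ acts on $\R^k$ through a crystallographic group. Its holonomy is a finite subgroup of $\mathsf{GL}(k,\Z)$. Thus, $M_i$ has a normal cover of bounded degree on which the flat factor is spanned by parallel vector fields.

These covers also converge to $\Orb$. Indeed, by \cite[Prop.~3.6]{FY}, they converge to an Alexandrov space $\widehat\Orb$, with an effective action of a finite group $G$, such that $\widehat\Orb/G=\Orb$. At a point over $\Oreg$, the quotient of the space of directions by the isotropy group is the unit sphere, so that group is trivial by volume comparison. The preimage of $\Oreg$ is therefore a covering space. It is connected, because its complement has Hausdorff codimension $\geq2$. As $\Oreg$ is simply connected, $G$ is trivial. We replace $M_i$ with these covers, and apply Section~\ref{sec:limits} to them.

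\begin{proposition}\label{prop:theta}
There are divergence-free fields $\theta_i$ with $d\theta_i=u_i^*\omega$. The tensors $\nabla\theta_i$ are bounded in $L^2$, and the fields $\nabla_{\theta_i}\theta_i$ are bounded in $L^q$, for some $q>1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:korn}, the contraction of $u_i^*\omega$ with any parallel field vanishes. The same holds for its harmonic part, since such contractions commute with the Hodge Laplacian. So this harmonic part lifts to a harmonic form on $N_i$. It vanishes on $H_2(N_i)=\pi_2(M_i)$, hence is zero, and $u_i^*\omega$ has a coclosed primitive $\theta_i$. The Bochner formula gives $\int|\nabla\theta_i|^2+\Ric(\theta_i,\theta_i)=\int|d\theta_i|^2\leq C$.

Drop the index $i$, and let $h$ be $\frac12|\theta|^2$ minus its median. Then $\nabla_\theta\theta=\nabla h+\iota_\theta d\theta$, and $\iota_\theta d\theta$ is bounded in $L^2$ by Proposition~\ref{prop:korn}. To bound $\nabla h$, we use the truncation method of \cite{BG}. The Bochner formula reads
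\[
\int\la\nabla h,\nabla w\ra=\int w\,\big(|d\theta|^2-|\nabla\theta|^2-\Ric(\theta,\theta)\big)-\int d\theta(\theta,\nabla w).
\]
Taking for $w$ the truncation of $h$ at levels $\pm t$, with $t\geq1$, we get $\int_{\{|h|<t\}}|\nabla h|^2\leq Ct$. The Sobolev inequality for normalized volume, which is uniform under $\Ric\geq0$ and bounded diameter, gives $\mu_i\{|h|\geq t\}\leq Ct^{-\nu}$, where $\nu=\frac n{n-2}$. Hence $\mu_i\{|\nabla h|>s\}\leq C(ts^{-2}+t^{-\nu})$. Choosing $t=s^{2/(\nu+1)}$ bounds $\nabla h$ in $L^q$ for all $q<\frac{n}{n-1}$.
\end{proof}

Let $\xi$ be given by Proposition~\ref{prop:korn}, and set
\[
\Omega=u^*\omega-d\xi.
\]
This is a closed $L^2_{\rm loc}$-form representing $e$ on $U$. Since $\nabla\theta_i=\sigma_i+\frac12d\theta_i$, we have, weakly in $L^2$ over $U$,
\begin{equation}\label{eq:weak}
\la\nabla_{\nabla u_i^a}\theta_i,\nabla u_i^b\ra\longrightarrow\la\nabla_{\nabla u^a}\xi,\nabla u^b\ra+\tfrac12\Omega(\nabla u^a,\nabla u^b).
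\end{equation}

\subsection{Second variation}
Let $M$ be closed, with $\sec\geq0$, and let $D=\frac12\operatorname{dist}^2$ on $M\times M$. Away from the cut locus, let $P$ be parallel transport along the minimal geodesic $\gamma_{pq}\colon[0,1]\to M$ from $p$ to $q$. For $V=(V_1,V_2)\in T_pM\times T_qM$, the second variation formula gives $\Hess D(V,V)\leq|V_2-PV_1|^2$. Since $D$ is semiconcave, the singular part of its distributional Hessian is nonpositive, so this inequality holds on all of $M\times M$ in the sense of measures.

Fix a $C^1$-function $\varphi\geq0$ on $M\times M$. For $C^1$-fields $V,W$, define
\begin{equation}\label{eq:H}
H(V,W)=\int\varphi\Hess D(V,W)=-\int W(D)\dv(\varphi V)-\int\varphi\,\la\nabla_VW,\nabla D\ra.
\end{equation}
Write $H(V)=H(V,V)$, $Z(V)=\int\varphi\,|V_2-PV_1|^2$, and $N=Z-H$. The quadratic forms $Z$ and $N$ are nonnegative. Splitting $V$ into $V'=(V_1,0)$ and $V''=(0,V_2)$, we obtain
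\[
(Z+N)(V)=2N(V)+H(V)\leq 4N(V')+4N(V'')+H(V)=:E(V).
\]
Note that
\[
E(V)=4\int\varphi\,|V|^2-4H(V')-4H(V'')+H(V)
\]
does not involve parallel transport. The Cauchy-Schwarz inequalities for $Z$ and $N$ yield
\begin{equation}\label{eq:CS}
H(V,W)^2\leq E(V)\,\big(2Z(W)-H(W)\big).
\end{equation}

\subsection{Passing to the limit}
Let $\varphi\geq0$ be smooth and compactly supported in $B\times B$, where $B\Subset U$ is a small convex ball. Define $H,Z,N,E$ on $\Orb\times\Orb$ as above, with divergences taken relative to $\mu\times\mu$. Define $H_i,Z_i,E_i$ on $M_i\times M_i$ using a lift $\varphi_i$. Put $\Theta_i=(\theta_i,\theta_i)$ and $\Xi=(\xi,\xi)$.

\begin{proposition}\label{prop:limit}
There is a vector field $A\in L^q_{\rm loc}(U)$, independent of $\varphi$, such that
\begin{equation}\label{eq:HTheta}
\lim H_i(\Theta_i)=-\int\Xi(D)\,\Xi(\varphi)-\int\varphi\,\la(A,A),\nabla D\ra.
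\end{equation}
For every smooth field $V$ on $B\times B$, setting $I(V)=\int\varphi\,\big(\Omega_x(V_1,\nabla_xD)+\Omega_y(V_2,\nabla_yD)\big)$, we have
\begin{equation}\label{eq:limitCS}
\big(H(V,\Xi)-\tfrac12I(V)\big)^2\leq E(V)\,\limsup\big(2Z_i(\Theta_i)-H_i(\Theta_i)\big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $u^a$ runs through the $2L$ eigenfunctions coming from the two factors. Since $|\nabla D_i|^2=4D_i$ almost everywhere, and likewise in the limit, fact (b) applies to $D_i\to D$. Choose continuous fields $W_a$ on $U$ with $\sum\la\,\cdot\,,W_a\ra\nabla u^a=\mathrm{Id}$, on each factor. Near $\operatorname{supp}\varphi$, let $c_{a,i}$ be lifts of $\la\nabla D,W_a\ra$. Expanding the square, we see that
\begin{equation}\label{eq:gradD}
\nabla D_i-\sum_a c_{a,i}\nabla u_i^a\longrightarrow0
\end{equation}
in $L^2$ over that region. As these fields are bounded, the same holds in every $L^p$, $p<\infty$.

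Next, $|\Theta_i(D_i)|\leq\operatorname{dist}(p,q)\,|\theta_i(q)-P\theta_i(p)|$, and
\begin{equation}\label{eq:segment}
|\theta_i(q)-P\theta_i(p)|^2\leq\operatorname{dist}(p,q)^2\int_0^1|\nabla\theta_i|^2(\gamma_{pq}(t))\,dt.
\end{equation}
So $\Theta_i(D_i)$ is bounded in $L^2$, by the segment inequality of Cheeger and Colding \cite{CC}. Its weak limit over $U\times U$ is $\Xi(D)$, because $\int\psi_i\,\Theta_i(D_i)=-\int D_i\,\Theta_i(\psi_i)$ for lifted test functions. Also, $\Theta_i(\varphi_i)\to\Xi(\varphi)$ strongly. Let $A^a$ be the weak $L^q$-limits of $(\nabla_{\theta_i}\theta_i)(u_i^a)$ on one factor, and let $A=\sum A^aW_a$. Then \eqref{eq:HTheta} follows from \eqref{eq:H} and \eqref{eq:gradD}.

Both sides of \eqref{eq:limitCS} are continuous in $V\in W^{1,p}$, for large $p$. Thus, we may assume $V=\sum y_a\nabla u^a$, with smooth compactly supported $y_a$. Let $V_i=\sum y_{a,i}\nabla u_i^a$. The functions $V_i(D_i)$ and $\dv(\varphi_iV_i)$ converge strongly, and
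\[
\nabla_{V_i}V_i=\sum_aV_i(y_{a,i})\nabla u_i^a+\tfrac12\sum_{a,b}y_{a,i}\,y_{b,i}\nabla G_i^{ab}.
\]
Hence $H_i(V_i)\to H(V)$, by (b). The same holds for $V'$ and $V''$, so $E_i(V_i)\to E(V)$. Finally, \eqref{eq:weak}, \eqref{eq:H}, and \eqref{eq:gradD} give $H_i(V_i,\Theta_i)\to H(V,\Xi)-\frac12I(V)$. Now pass to the limit in \eqref{eq:CS}.
\end{proof}

\subsection{Concentrating on flat planes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X,Y$ span flat planes on $B$. Choose coordinates in which $X$ is constant, and let $\varrho$ be the Lipschitz density of $\mu$ in these coordinates. Fix $0\leq\chi\in C_c^\infty(B)$, and a smooth probability density $\psi$ supported in the unit ball of $\R^m$. For small $\delta$ and $0<r\leq\delta^2$, take
\[
\varphi(x,y)=\frac{\chi(x)}{(\delta r)^m}\,\psi\Big(\frac{y-x-rX}{\delta r}\Big),\qquad V(x,y)=\big(Y(x),PY(x)\big).
\]
Below, constants do not depend on $r$ or $\delta$. We estimate the terms in \eqref{eq:limitCS}.

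First, we claim that $\limsup Z_i(\Theta_i)\leq Cr^2$. For fixed $p$ and $t\in[\frac12,1]$, the map $q\mapsto\gamma_{pq}(t)$ is injective off the cut locus, with Jacobian at least $2^{-n}$. Therefore,
\[
\int\varphi_i\,|\nabla\theta_i|^2(\gamma_{pq}(t))\leq2^n\sup\varphi\int\mu_i(S_{z,t})\,|\nabla\theta_i|^2(z)\,d\mu_i(z),
\]
where $S_{z,t}$ is the set of $p$ such that $z=\gamma_{pq}(t)$ for some $(p,q)\in\operatorname{supp}\varphi_i$. Minimal geodesics converge to minimal geodesics, and $\gamma_{xy}(t)=x+trX+O(\delta r)$ near $\operatorname{supp}\varphi$. So, for large $i$, all $S_{z,t}$ have diameter at most $C\delta r$, and measure at most $C(\delta r)^m$. The right side is thus bounded by $C$. The case $t\leq\frac12$ is symmetric, and the claim follows from \eqref{eq:segment}.

Second, $|\lim H_i(\Theta_i)|\leq Cr^2/\delta$. Indeed, on $\operatorname{supp}\varphi$,
\[
|\Xi(D)|\leq Cr^2\beta,\qquad|\Xi(\varphi)|\leq\frac{C\beta}{\delta\,(\delta r)^m},\qquad\text{where }\beta=|\xi(x)|+\frac{|\xi(y)-\xi(x)|}r.
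\]
As $\xi\in H^1_{\rm loc}$, the first integral in \eqref{eq:HTheta} is $O(r^2/\delta)$. The second is the pairing of $A$ with the field
\[
z\longmapsto\int\big(\varphi(z,y)+\varphi(y,z)\big)\nabla_zD(z,y)\,d\mu(y).
\]
Substitute $y=z+h$ in the first summand and $y=z-h$ in the second. Since $\nabla_zD(z,z\pm h)=\mp h+O(r^2)$, and $\chi,\varrho$ are Lipschitz, the leading terms cancel and this field is $O(r^2)$.

Third, let $v=\exp_x^{-1}y=rX+O(\delta r)$. The quadratic form $\la R(\cdot,Y)Y,\cdot\,\ra$ is nonnegative and vanishes at $X$, so
\[
|V'|^2-\Hess D(V',V')=\tfrac13\la R(v,Y)Y,v\ra+O(r^3)\leq C\delta^2r^2,
\]
and similarly for $V''$. Since $Z(V)=0$, we have $H(V,\cdot)=-N(V,\cdot)$. It follows that $E(V)$ and $N(V)$ are at most $C\delta^2r^2$. The same expansion gives $N(\Xi)\leq Cr^2$, whence $|H(V,\Xi)|\leq C\delta r^2$.

Inserting these estimates into \eqref{eq:limitCS}, we conclude that
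\begin{equation}\label{eq:final}
r^{-2}\,|I(V)|\leq C\sqrt\delta,\qquad\text{where } I(V)=\int\varphi\,\big(\Omega_y(PY,Pv)-\Omega_x(Y,v)\big).
\end{equation}
Put $X_w=X+\delta w$. We claim that, as $r\to0$,
\[
r^{-2}I(V)\longrightarrow\int\psi(w)\,\big\la(\nabla_{X_w}\Omega)(Y,X_w),\,\chi\varrho^2\big\ra\,dw,
\]
where the brackets pair an $H^{-1}$-distribution with a Lipschitz function. For smooth $\Omega$, this is clear from the substitution $y=x+rX_w$. After translating the first summand by $-rX_w$, the left side is the pairing of $\Omega$ with a uniformly bounded tensor field. So the claim extends to $\Omega\in L^2_{\rm loc}$ by density.

Letting $r\to0$ and then $\delta\to0$ in \eqref{eq:final}, we find that $(\nabla_X\Omega)(X,Y)$ annihilates every $\chi\varrho^2$. These functions span a dense subspace of $H^1_0(B)$, which proves \eqref{eq:flat}.
\end{proof}

\section{Examples on weighted projective spaces}\label{sec:examples}

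In this section, $\Orb$ is the quotient of $S^7\subset\C^2\times\C^2$ by the circle action with weights $(\ell,\ell,\ell+1,\ell+1)$, $\ell\geq2$, and $\kappa=\frac{\ell}{\ell+1}$. We also allow $\Orb=\C P^3$, with $\kappa=1$. The group $\mathsf U(2)\times\mathsf U(2)$ acts on $\Orb$ with cohomogeneity one. Its principal orbits $(S^3\times S^3)/S^1$ are simply connected, and the other two orbits are $2$-spheres. If $\kappa\neq1$, these spheres form the singular set, with normal cones $\C^2/\Z_\ell$ and $\C^2/\Z_{\ell+1}$. Since they have codimension $4$, a generator $e$ of $H^2(\Orb;\R)\cong\R$ is nonzero on each principal orbit.

\begin{proposition}\label{prop:example}
If $\kappa$ is close enough to $1$, then $\Orb$ has a metric with $\sec\geq0$ and an asymmetric point, such that every closed $L^2_{\rm loc}$-form satisfying \eqref{eq:flat} on a certain neighborhood of a principal orbit is exact there. If $\kappa=1$, this metric can be chosen arbitrarily $C^1$-close to the Fubini-Study metric.
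\end{proposition}

\subsection{Curvature}
Let $g_1,g_2$ be metrics of curvature $4$ on two copies of $S^2$, with complex structures $J$. Let $\eta_j$ be the Hopf connection forms, so that $d\eta_j$ is twice the area form of $g_j$, and put $\eta=\eta_1-\kappa\eta_2$. Consider the invariant metrics
\begin{equation}\label{eq:metric}
dt^2+f_0(t)^2\eta^2+f_1(t)^2g_1+f_2(t)^2g_2,\qquad0<t<\tfrac\pi2.
\end{equation}
The quotient of the round metric has $f_1=\sin t$, $f_2=\cos t$, and $f_0^{-2}=f_1^{-2}+\kappa^2f_2^{-2}$.

Let $\zeta$ be the unit field dual to $f_0\eta$. For $j=1,2$, let $\mathcal D_j$ be the horizontal plane over the $j$th sphere, with unit area form $\omega_j$. Set $\alpha_j=f_j'/f_j$ and $k_j=-f_j''/f_j$ for $j=0,1,2$, and
\[
p_1=f_0/f_1^2,\qquad p_2=-\kappa f_0/f_2^2.
\]
For $W\in\mathcal D_j$, we have $\nabla_W\partial_t=\alpha_jW$ and $\nabla_W\zeta=p_jJW$. For $j=1,2$, define the following functions of the $1$-jet of $(f_0,f_1,f_2)$:
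\[
K_j=4f_j^{-2}-3p_j^2-\alpha_j^2,\qquad L_j=p_j^2-\alpha_0\alpha_j,\qquad q_j=p_j(\alpha_j-\alpha_0).
\]

Let $w$ be a decomposable bivector. Write $w_0=(dt\wedge\zeta)(w)$ and $w_j=\omega_j(w)$, and let $w_{tj}$, $w_{\zeta j}$, $w_{12}$ be its components in $\partial_t\wedge\mathcal D_j$, $\zeta\wedge\mathcal D_j$, $\mathcal D_1\wedge\mathcal D_2$. By O'Neill's formulas for the orbits, and the Gauss, Codazzi, and Riccati equations, the unnormalized sectional curvature of $w$ is
\begin{equation}\label{eq:R}
R(w)=k_0w_0^2+\sum_{j=1}^2\Big(k_j|w_{tj}|^2+L_j|w_{\zeta j}|^2+K_jw_j^2+6q_jw_0w_j\Big)-\alpha_1\alpha_2|w_{12}|^2-6p_1p_2w_1w_2.
\end{equation}

Given $\tau>0$, call a $1$-jet \emph{$\tau$-admissible} if
\[
K_j>0,\qquad L_j>0,\qquad3q_j>\tau\sqrt{K_j},\qquad\big|\sqrt{K_1K_2}+3p_1p_2\big|<-\alpha_1\alpha_2.
\]
For such a jet, put
\[
k_0^\tau=\tau^2,\qquad k_j^\tau=\big(3q_j-\tau\sqrt{K_j}\big)^2/L_j,\quad j=1,2.
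\]

\begin{lemma}\label{lem:sec}
If the $1$-jet is $\tau$-admissible and $k_j\geq k_j^\tau$ for $j=0,1,2$, then $\sec\geq0$. If these are all equalities, then for each unit $W\in\mathcal D_j$, the vectors
\begin{equation}\label{eq:planes}
X=\partial_t+y\,JW,\qquad Y=W+x\,\zeta
\end{equation}
span a flat plane, where $x,y>0$ are determined by $y/x=\tau/\sqrt{K_j}$ and $xy=\sqrt{k_j/L_j}$.
\end{lemma}

\begin{proof}
The Pl\"ucker relations give $|w_0w_j|\leq|w_{tj}|\,|w_{\zeta j}|$ and $2|w_1w_2|\leq|w_{12}|^2$. Hence
\begin{align*}
k_j|w_{tj}|^2+L_j|w_{\zeta j}|^2+6q_jw_0w_j&\geq2\tau\sqrt{K_j}\,w_0w_j,\\
-\alpha_1\alpha_2|w_{12}|^2-6p_1p_2w_1w_2&\geq2\sqrt{K_1K_2}\,w_1w_2,
\end{align*}
so $R(w)\geq(\tau w_0+\sqrt{K_1}\,w_1+\sqrt{K_2}\,w_2)^2$. For $w=X\wedge Y$, we have $w_0=x$, $w_j=-y$, $|w_{tj}|=1$, and $|w_{\zeta j}|=xy$. In the case of equalities, this gives $R(w)=(\tau x-\sqrt{K_j}\,y)^2+(\sqrt{k_j}-\sqrt{L_j}\,xy)^2=0$.
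\end{proof}

\subsection{Closed forms}
Suppose that $k_j=k_j^{\tau(t)}$, $j=0,1,2$, on an interval around $t_0$, where $\tau$ is smooth and the jets are admissible. Let $\Omega$ be a closed form satisfying \eqref{eq:flat} on the corresponding union of orbits. Averaging over $\mathsf U(2)\times\mathsf U(2)$ preserves both \eqref{eq:flat} and the cohomology class. The isotropy group rotates $\mathcal D_1$ and $\mathcal D_2$ independently, so we may assume
\[
\Omega=z_0(t)\,dt\wedge\zeta+z_1(t)\,\omega_1+z_2(t)\,\omega_2.
\]
Define the following linear forms in $z=(z_0,z_1,z_2)$, whose coefficients depend only on the $1$-jet:
\[
P_j=\alpha_jz_0-p_jz_j,\qquad Q_j=p_jz_0-\alpha_jz_j,\qquad S_j=\frac{P_j}{L_j},\qquad T_j=\frac{Q_j-q_jS_j}{\sqrt{K_j}}.
\]

\begin{lemma}\label{lem:exact}
Fix $\tau(t_0)$ and the $1$-jet at $t_0$, and assume that $S_1-S_2$ and $T_1-T_2$ are linearly independent there. For all but at most one value of $\tau'(t_0)$, every such $\Omega$ is exact.
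\end{lemma}

\begin{proof}
The equation $d\Omega=0$ reads $z_j'=2Q_j$, $j=1,2$. For $W\in\mathcal D_j$,
\[
\nabla_W\Omega=P_j\,W\wedge\zeta+Q_j\,dt\wedge JW.
\]
For the planes \eqref{eq:planes}, condition \eqref{eq:flat} thus becomes $xz_0'-3yQ_j+xy^2P_j=0$, that is,
\begin{equation}\label{eq:ode}
z_0'=\tau^2S_j+3\tau T_j,\qquad j=1,2.
\end{equation}
So $z$ solves a linear ODE system; in particular, it is smooth and determined by $z(t_0)$. Subtracting the two equations \eqref{eq:ode}, and then differentiating at $t_0$, we get
\[
\tau(S_1-S_2)+3(T_1-T_2)=0,\qquad\tau'(t_0)(S_1-S_2)+\Phi=0,
\]
where $\Phi$ is a linear form in $z(t_0)$ that does not depend on $\tau'(t_0)$. These two conditions are independent for all but at most one value of $\tau'(t_0)$, and then the solution space has dimension at most $1$.

The exact form $d(f_0^2\eta)$ has $z=2f_0(\alpha_0,p_1,p_2)$. For it, $S_j=-2f_0$, $T_j=0$, and $z_0'=2f_0''=-2\tau^2f_0$. It is therefore a nonzero solution, and spans the solution space.
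\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $t_0=\frac\pi4$. In the quotient of the round metric, multiply $f_0$ by $1+(p-1)b(t)$, where $p>1$ and $b$ is a fixed bump function equal to $1$ near $t_0$. If $p$ and $\kappa$ are close to $1$, the resulting metric $g^*$ has $\sec>0$, by \eqref{eq:R}. Denote its functions $k_j$ by $k_j^*$.

If $\kappa=1$, then at $t_0$
\[
\alpha_0=0,\quad\alpha_1=-\alpha_2=1,\quad p_1=-p_2=q_j=p,\quad L_j=p^2,\quad K_j=7-3p^2,\quad (k_0^*,k_1^*,k_2^*)=(4,1,1).
\]
Take $\tau=\frac54$. This jet is $\tau$-admissible for $1<p^2<\frac43$, and $(k_0^\tau,k_1^\tau,k_2^\tau)\to(\frac{25}{16},\frac14,\frac14)$ as $p\to1$. On the plane $z_1=z_2$,
\[
S_1-S_2=\frac{2(z_0-pz_1)}{p^2},\qquad T_1-T_2=\frac{2(p-p^{-1})}{\sqrt{7-3p^2}}\,z_0,
\]
and these forms are independent. Fix $p$ close to $1$. Admissibility, independence, and the inequalities $k_j^\tau<k_j^*$ are open conditions, so they hold at $t_0$ for all $\kappa$ close to $1$.

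Choose an affine function $\tau(t)$, with $\tau(t_0)=\frac54$, whose slope is not the exceptional value in Lemma~\ref{lem:exact}. Let $0<s\ll s_0\ll1$, and let $0\leq\chi\leq1$ be smooth, equal to $0$ for $|t-t_0|\leq s$, and to $1$ for $|t-t_0|\geq2s$. On $|t-t_0|\leq s_0$, solve
\begin{equation}\label{eq:glue}
f_j''=-\big((1-\chi)\,k_j^{\tau(t)}+\chi\,k_j^*(t)\big)f_j,\qquad j=0,1,2,
\end{equation}
starting from the $1$-jet of $g^*$ at $t_0$. Here $k_j^{\tau(t)}$ is evaluated on the $1$-jet of the solution. For small $s_0$, this jet remains admissible and $k_j\geq k_j^{\tau(t)}$, so $\sec\geq0$ by Lemma~\ref{lem:sec}.

As $s\to0$, the solution converges to $g^*$ in $C^1$, and in $C^\infty$ on $\frac12s_0\leq|t-t_0|\leq s_0$. There it can be patched to $g^*$ with a cutoff, keeping $\sec>0$. Lemma~\ref{lem:exact} applies on $|t-t_0|<s$.

It remains to create an asymmetric point. Pick a regular point $x_0$ away from this region. Make a conformal change whose logarithm is a cubic plus a quartic polynomial centered at $x_0$, times a cutoff. If the cutoff radius is small, the change is $C^2$-small and preserves $\sec>0$ on its support. Choose the polynomials so that $x_0$ is a critical point of the scalar curvature, at which the Hessian has distinct nonzero eigenvalues. A local Killing field vanishes at $x_0$, and its skew-symmetric derivative commutes with this Hessian. So the derivative vanishes too, and the field is zero near $x_0$.
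\end{proof}

\section{Nonexistence of nonnegatively curved approximations}\label{sec:proofA}

In this section, we prove Theorem~\ref{thm:A} and Corollary~\ref{cor:C}. Equip $\Orb$ with the metric $g$ of Proposition~\ref{prop:example}. Since $e$ is nonzero on principal orbits, Theorem~\ref{thm:B} implies:

\begin{proposition}\label{prop:pi2}
If closed $n$-manifolds $M_i$ with $\sec\geq0$ converge to $(\Orb,g)$, then $F_i^*e$ is nonzero on $\pi_2(M_i)$ for all large $i$.
\end{proposition}

This proves Corollary~\ref{cor:C} and rules out (iii) in Theorem~\ref{thm:A}. From now on, let $\kappa\neq1$. If $\vartheta$ is a connection form for $\pi\colon S^7\to\Orb$, the metrics $\pi^*g+\varepsilon^2\vartheta^2$ converge to $(\Orb,g)$ as $\varepsilon\to0$. Their curvature tensors converge uniformly to that of $\Orb\times\R$, which gives the required metrics on $S^7$. We finish by showing that (i) and (ii) each contradict Proposition~\ref{prop:pi2}.

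\subsection{Bounded curvature}
We use the structure theorem of Fukaya \cite{Fu} and Cheeger, Fukaya, and Gromov \cite{CFG}. If $M_i\to\Orb$ with $|\sec|\leq\Lambda$, then, along a subsequence, there are $\mathsf O(n)$-equivariant fiber bundles $\operatorname{Fr}(M_i)\to\mathcal Y$, with nilmanifold fibers, that induce Gromov-Hausdorff approximations $F_i\colon M_i\to\mathcal Y/\mathsf O(n)=\Orb$. Here $\mathcal Y$ is a closed manifold with an invariant continuous Riemannian metric, and the identity component of each isotropy group acts faithfully on the slice.

\begin{proposition}
In this situation, $F_i$ induces the zero map on $\pi_2$.
\end{proposition}

\begin{proof}
The quotient of a slice by its isotropy group $G$ is a tangent cone of $\Orb$, so it is a flat orbifold without boundary. A representation with flat quotient is polar, see \cite{LT}, and the quotient of a nontrivial polar representation of a connected group has boundary. Hence $G$ is finite.

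Thus, $F_i$ is locally of the form $(\mathcal N\times B^6)/G\to B^6/G$, where $\mathcal N$ is a nilmanifold and $G$ acts freely on the product. Over $\Oreg$, it is a bundle with aspherical fiber $\mathcal F$, whose total space has complement of codimension $4$ in $M_i$. We get an exact sequence
\[
\pi_2(M_i)\longrightarrow\pi_2(\Oreg)\cong\Z\stackrel{\partial}{\longrightarrow}\pi_1(\mathcal F)\longrightarrow\pi_1(M_i)\longrightarrow1.
\]
Suppose $\partial=0$. At a singular point, the fundamental group of $(\mathcal N\times B^6)/G$ contains $\pi_1(\mathcal F)$ with finite index greater than $1$, and retracts onto it via $\pi_1(M_i)\cong\pi_1(\mathcal F)$. The kernel of this retraction is finite and nontrivial, which is impossible for an aspherical manifold. So $\partial\neq0$. As $\pi_1(\mathcal F)$ is torsion-free, $\partial$ is injective.
\end{proof}

\subsection{Dimension seven}
Multiplying by small tori, we may assume $n=7$ in (i). By a theorem of Kapovitch \cite[Thm.~6.1, Rem.~6.7]{Ka}, if $x_i\to x\in\Orb$ and $r>0$ is small enough, depending on $x$, then $\overline B_r(x_i)\subset M_i$ has the homotopy type of a complex of dimension at most $n-\dim\Orb=1$, for all large $i$. We call such balls $B_r(x)$ \emph{small}.

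\begin{proposition}
If closed $7$-manifolds $M_i$ with $\sec\geq0$ converge to $\Orb$, then $F_i^*e=0$ for all large $i$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the singular set, and let $c$ be the Euler class of $S^7\to\Orb$ over $\Oreg$, which generates $H^2(\Oreg;\Z)\cong\Z$. Inside a small ball centered on $\Sigma$, choose a lens space $\mathcal L=S^3/\Z_\ell$ linking $\Sigma$. Then $c|_{\mathcal L}\neq0$. Let $T$ be an open tube around $\Sigma$, disjoint from $\mathcal L$. We denote preimages under $F_i$ by a subscript $i$.

We claim that, for a thinner tube $T'$ and large $i$, the map $H_j(T_i')\to H_j(T_i)$ vanishes for $j\geq4$, with any local coefficients. Since $\dim\Sigma=2$, there are successively finer finite covers $\mathcal U^3,\dots,\mathcal U^0$ of $\Sigma$, by open subsets of $T$, in which no four sets meet. By a Lebesgue number argument, we can choose the refinement maps so that each nonempty intersection in $\mathcal U^s$ is relatively compact in a small ball, which in turn is relatively compact in the corresponding intersection in $\mathcal U^{s+1}$.

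Consider the Mayer-Vietoris spectral sequences of the preimage covers. They have $E^1_{ab}=0$ for $a>2$, and each refinement induces zero on $E^1_{ab}$ for $b>1$. So, in total degree $j\geq4$, each refinement lowers the three-step filtration, and the composition of all three vanishes. The claim follows by taking $T'\subset\bigcup\mathcal U^0$.

By Poincar\'e duality, $H^j_c(T_i')\to H_c^j(T_i)$ vanishes for $j\leq3$. The long exact sequences of the closed subsets $M_i\setminus T_i\subset M_i\setminus T_i'$ give:
\begin{enumerate}[(1)]
\item a class in $H^2(M_i;\R)$ that vanishes on $M_i\setminus T_i'$ is zero;
\item the restriction to $M_i\setminus T_i$ of a class in $H^2(M_i\setminus T_i';\Z)$ extends to $M_i$.
\end{enumerate}

By Yamaguchi's Fibration Theorem \cite{Ya}, applied over a compact part of $\Oreg$, we may take $F_i$ to be a circle bundle over the simply connected space $\Orb\setminus T'$. By (2), the class $F_i^*c$ on $\mathcal L_i$ extends to a ball with the homotopy type of a graph, so it vanishes. Since $c|_{\mathcal L}\neq0$, the circle bundle is nontrivial, and its Euler class is a nonzero multiple of $c$. Hence $F_i^*e$ vanishes on $M_i\setminus T_i'$, and $F_i^*e=0$ by (1).
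\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
Replace $\chi$ with $\varepsilon+(1-\varepsilon)\chi$ in \eqref{eq:glue}. Then $k_j>k_j^{\tau(t)}$, so all planes not tangent to the orbits have positive curvature. The curvature of the remaining planes depends only on the $1$-jet, and is positive as well. Thus, $g$ is a smooth limit of metrics with $\sec>0$. By a diagonal argument, there are also \emph{positively} curved metrics on $\Orb$ that are limits of almost nonnegatively curved $7$-spheres, but not of any closed $7$-manifolds with $\sec\geq0$.
\end{remark}

\end{document}
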